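\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithmic}
\usepackage[ruled]{algorithm}
\usepackage[comma,authoryear]{natbib}
\usepackage[colorlinks]{hyperref}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nf}{\operatorname{Nf}}
\newcommand{\Hilb}{\mathrm{Hilb}^n_{p(t)}}
\newcommand{\uHilb}{\underline{\mathrm{Hilb}}^n_{p(t)}}
\newcommand{\LY}{\mathrm{L}_Y^{p(t)}}
\newcommand{\uLY}{\underline{\mathrm{L}}_Y^{p(t)}}
\newcommand{\uLYe}{\underline{\mathrm{L}}_Y^{p(t),e}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

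\title{Liftings of projective schemes from a single degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lifting of a projective scheme $Y$ is a scheme that has $Y$ as a general
hyperplane section. Bertone, Cioffi and Franco constructed a parameter scheme
for the liftings of $Y$ with a given Hilbert polynomial by means of Gr\"obner
strata and marked schemes, and treated equidimensional liftings by a separate
geometric argument.

We give a short proof of both results. A lifting is determined by its equations
of one explicit degree, and these are subject only to the lifting of linear
relations. The parameter scheme is thus defined by equations of degree at most
two in standard charts of a Grassmannian, and equidimensionality means that an
explicit matrix has maximal rank. An algorithm and an example are included.
\end{abstract}

\maketitle

\section*{Introduction}

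Let $K$ be a field and $Y$ a closed subscheme of the hyperplane $x_n=0$ of
$\mathbb P^n_K$. The \emph{lifting problem} asks for the subschemes $W$ on which
$x_n$ is a non-zero divisor and cuts out $Y$. The Hilbert polynomial $p(t)$ of
such a \emph{lifting} is determined by $Y$ only up to an additive constant, so
one fixes $p(t)$ and looks for a parameter scheme inside the Hilbert scheme
$\Hilb$.

Liftings of monomial ideals already occur in the proof by \citet{H66} that the
Hilbert scheme is connected. The liftings of a fixed homogeneous ideal, in the
sense of \citet{GGR}, were shown in \citep{BCGR} to form an affine scheme. When
only the scheme $Y$ is fixed, the ideal obtained by setting $x_n=0$ is known
just up to saturation, and it varies with $W$. This problem was solved by
\citet{BCF}. The purpose of this paper is a simpler proof of their main theorem,
in the following form.

\vskip 1mm
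\noindent{\bf Theorem A.} {\em Assume that some lifting of $Y$ has Hilbert
polynomial $p(t)$.
\begin{itemize}
\item[(i)] For equidimensional $Y$, a locally closed subscheme of $\Hilb$
represents the functor of equidimensional liftings of $Y$ with Hilbert
polynomial $p(t)$.
\item[(ii)] For every $Y$, a locally closed subscheme of $\Hilb$ represents the
functor of all liftings of $Y$ with Hilbert polynomial $p(t)$. It has an
explicit finite affine open covering, whose members are defined by explicit
equations of degree at most two.
\end{itemize}}

In \citep{BCF}, where $K$ is infinite, the proof of (ii) starts from a change of
coordinates that makes the initial ideal of $Y$ quasi-stable. The liftings are
located in Gr\"obner strata, the strata are enlarged to open subfunctors by the
theory of marked schemes, and these are glued. The proof of (i) uses
Hilbert-flag schemes, semicontinuity and Grothendieck's theorem on the openness
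of equidimensionality.

There is also a classical route. Restriction to a hyperplane is a morphism from
an open subset of $\Hilb$ to another Hilbert scheme (see
\citep[Appendix G]{G14} for space curves), and the liftings form one of its
fibers. To make this fiber explicit one needs equations for $\Hilb$, such as
those that follow from the regularity and persistence theorems of \citet{G78}
(see also \citep{HS,ER}). For (i) one again needs the openness theorem.

Our proof uses none of these tools. It starts from the remark that the constant
term of $p(t)$ bounds the number of degrees in which the equations of $Y$ can
fail to lift. This yields a degree $r$ from which they all lift
(Lemma~\ref{lem:bound}). Conversely, forms of degree $r$ define a lifting as
soon as the linear relations lift (Lemma~\ref{lem:relations}). Writing this
condition in coordinates gives (ii) (Theorem~\ref{th:all}), and a rank test on
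the resulting scheme gives (i) (Theorem~\ref{th:equi}). The only substantial
inputs are the four standard facts (F1)--(F4) stated in
Sections~\ref{sec:setting} and~\ref{sec:background}. The existence of $\Hilb$ is
used only to embed the finished parameter scheme in it.

Both lemmas have classical models. The count in Lemma~\ref{lem:bound} is in the
spirit of the regularity bound of \citet[Lecture 14]{Mum}. Lifting relations is
the usual test for flatness \citep{Artin}, and the argument of
Lemma~\ref{lem:relations} is close to the one behind the regularity criterion
of \citet[Theorem 1.10]{BS}. For a fixed ideal, its counterpart in terms of
Gr\"obner bases is \citep[Theorems 3.2 and 4.3]{BCGR}.

\section{Setting}\label{sec:setting}

Let $K$ be any field and $n\geq 1$. We write $z:=x_n$,
$R:=K[x_0,\dots,x_{n-1}]$ and $S:=R[z]$. The letter $A$ denotes a Noetherian
$K$-algebra, and a superscript $A$ denotes extension of scalars, as in
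$S^A=S\otimes_K A$. A bar denotes the image under the map $S^A\to R^A$ that
sets $z=0$.

Let $J\subseteq R$ be the saturated ideal of $Y$, let $B:=R/J$ and
$h(t):=\dim_K B_t$, and let $p_Y(t)$ be the Hilbert polynomial of $Y$. Fix an
integer $m\geq 1$ not smaller than the Castelnuovo--Mumford regularity of $J$.
We need two properties of $m$ (see \citep[Section 1]{EG} and
\citep[Chapter 4]{E}).
\begin{itemize}
\item[(F1)] For $t\geq m$, a basis of $J_t$ generates the ideal $J_{\geq t}$,
and the relations among its elements are generated by those whose coefficients
are linear forms.
\item[(F2)] For $t\geq m$, we have $h(t)=p_Y(t)$.
\end{itemize}
Since $A$ is flat over $K$, the ideal $J^A$ is saturated and satisfies (F1),
with the same bases and generating relations.

We fix a Hilbert polynomial $p(t)$ with $p(t)-p(t-1)=p_Y(t)$. By (F2) there is
an integer $c$ such that
\begin{equation}\label{eq:c}
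p(t)=c+h(0)+\dots+h(t)\qquad\text{for every } t\geq m.
\end{equation}
\emph{From now on, $r$ is any integer with $r\geq\max\{m,m+c\}$}, and
$f_1,\dots,f_s$ is a basis of $J_r$.

\section{Background: Hilbert functor and functors of liftings}
\label{sec:background}

The set $\uHilb(A)$ consists of the closed subschemes of $\mathbb P^n_A$ that
are flat over $A$ and whose fibers have Hilbert polynomial $p(t)$. We recall two
facts.
\begin{itemize}
\item[(F3)] For a homogeneous ideal $I\subseteq S^A$, the scheme $\Proj(S^A/I)$
belongs to $\uHilb(A)$ if and only if $(S^A/I)_t$ is a projective $A$-module of
rank $p(t)$ for all $t\gg0$ \citep[Chapter III, proof of Theorem 9.9]{H}.
\item[(F4)] For $t$ large enough in terms of $n$ and $p$, the map that sends a
subscheme to the degree $t$ part of its saturated ideal is a closed immersion of
$\Hilb$ into the Grassmannian of subspaces of $S_t$ of codimension $p(t)$
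\citep{Gro,Nit}.
\end{itemize}

The next definition is that of \citep[Definition 3.1 and Section 5]{BCF}. As in
that paper, a scheme over a field is \emph{equidimensional} if all its
components, embedded ones included, have the same dimension.

\begin{definition}
We denote by $\uLY(A)$ the set of all $W\in\uHilb(A)$ whose scheme-theoretic
intersection with the hyperplane $z=0$ is $Y\times_K\Spec A$. These are the
\emph{liftings} of $Y$ over $A$ with Hilbert polynomial $p(t)$. Those with
equidimensional fibers form the subset $\uLYe(A)$. Morphisms of $K$-algebras act
by base change of subschemes.
\end{definition}

\section{Construction of liftings in a single degree}

In this section we characterize the liftings by their equations of degree $r$.
For a homogeneous ideal $I\subseteq S^A$ with $\overline I\subseteq J^A$, and
for $M=S^A/I$, we consider the complexes
\begin{equation}\label{eq:seq}
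0\longrightarrow M_{t-1}\xrightarrow{\ z\ }M_t\longrightarrow B^A_t
\longrightarrow 0 .
\end{equation}
The complex \eqref{eq:seq} is exact if and only if $z$ is injective on $M_{t-1}$
and $\overline I_t=J^A_t$. In that case it splits, because $B_t^A$ is free. The
rank of $B_t^A$ is $p(t)-p(t-1)$ for $t\geq m$.

\begin{lemma}\label{lem:bound}
Let $I$ be the saturated ideal of $W\in\uLY(A)$, and $M:=S^A/I$. Then $z$ is a
non-zero divisor on $M$. For every $t\geq r$, we have $\overline I_t=J^A_t$ and
$M_t$ is projective of rank $p(t)$.
\end{lemma}

\begin{proof}
The ideals $\overline I$ and $J^A$ agree in large degrees, so
$\overline I\subseteq J^A$ because $J^A$ is saturated. For $t\gg0$,
multiplication by $z$ maps $M_{t-1}$ onto the kernel of $M_t\to B_t^A$. By (F3)
both modules are projective of rank $p(t-1)$, so this map is bijective. Hence
the annihilator of $z$ in $M$ vanishes in large degrees, and it is zero because
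$I$ is saturated.

Put $D:=J^A/\overline I$, and let $u\geq r$ be the least integer such that
$D_t=0$ for all $t>u$. Then \eqref{eq:seq} is split exact for $t>u$. By
descending induction, $M_t$ is projective of rank $p(t)$ for $t\geq u$. It
remains to show that $D_u=0$, since this also forces $u=r$.

Otherwise, by Nakayama's lemma, $D_u\otimes_A k\neq0$ for some residue field $k$
of $A$. Let $Q:=(IS^k:z^\infty)$. Split injections stay injective after base
change, so $z$ is injective on $(M\otimes_Ak)_{\geq u}$, and $Q$ agrees with
$IS^k$ in degrees $\geq u$. Thus $\overline Q$ agrees with $J^k$ in degrees $>u$,
whence $\overline Q\subseteq J^k$, while
$J^k_u/\overline Q_u=D_u\otimes_Ak\neq0$. By (F1) we must have
$\overline Q_t\neq J^k_t$ for all $t$ with $m\leq t\leq u$. As $z$ is a non-zero
divisor modulo $Q$, we obtain
\[
p(u)=\dim_k (S^k/Q)_u=\sum_{t=0}^u\dim_k(R^k/\overline Q)_t
\geq (u-m+1)+\sum_{t=0}^u h(t).
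\]
By \eqref{eq:c} this says $c\geq u-m+1$, contrary to $u\geq r\geq m+c$.
\end{proof}

\begin{definition}\label{def:adm}
An $A$-submodule $V\subseteq S_r^A$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $S^A_r/V$ is projective of rank $p(r)$;
\item[(b)] $\overline V=J^A_r$;
\item[(c)] every element of $R_1V=x_0V+\dots+x_{n-1}V$ that is divisible by $z$
lies in $zV$.
\end{itemize}
\end{definition}

The ideal $(V)$ generated by $V$ has $(V)_{r+1}=R_1V+zV$. So (c) says that $z$
is injective on the degree $r$ part of $S^A/(V)$.

\begin{lemma}\label{lem:relations}
Let $V$ be admissible, $I:=(V)$ and $M:=S^A/I$. Then \eqref{eq:seq} is split
exact for $t>r$, and $M_t$ is projective of rank $p(t)$ for $t\geq r$.
\end{lemma}

\begin{proof}
By (b) and (F1) we have $\overline I=J^A_{\geq r}$. For exactness it is therefore
enough to show that every form $F\in I$ of degree $>r$ that is divisible by $z$
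lies in $zI$.

Choose $F_j\in V$ with $\overline{F_j}=f_j$. Then $V$ is spanned by the $F_j$
and by the module $V'$ of its elements divisible by $z$, and
$R_1V'\subseteq zV$ by (c). Hence
\[
F\equiv \textstyle\sum_j w_jF_j \pmod{zI}\qquad\text{for some forms }w_j\in R^A.
\]
Setting $z=0$ gives $\sum w_jf_j=0$. By (F1), $(w_j)$ is an $R^A$-linear
combination of relations $(\ell_j)$ with $\ell_j\in R_1$. For each of these,
$\sum\ell_jF_j$ lies in $R_1V$ and is divisible by $z$, so it lies in $zV$.
Thus $F\in zI$. The last assertion follows from (a) by induction on $t$.
\end{proof}

\begin{proposition}\label{prop:bij}
The map $V\mapsto\Proj(S^A/(V))$ is a bijection, natural in $A$, from the set of
admissible submodules of $S_r^A$ to $\uLY(A)$. The saturated ideal of the
lifting defined by $V$ agrees with $(V)$ in degrees $\geq r$.
\end{proposition}

\begin{proof}
Let $V$ be admissible and $M=S^A/(V)$. By Lemma~\ref{lem:relations} and (F3),
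$\Proj M$ belongs to $\uLY(A)$. Since $z$ is injective on $M_{\geq r}$, the
ideal $(V)$ agrees with its saturation in degrees $\geq r$. In particular the
map is injective.

If $I$ is the saturated ideal of $W\in\uLY(A)$, then $V=I_r$ is admissible by
Lemma~\ref{lem:bound}. By the two lemmas, $S^A/(V)\to S^A/I$ is in each degree
$\geq r$ a surjection between projective modules of the same rank, hence a
bijection. So $V$ defines $W$.

Finally, base change preserves (a) and (b). It preserves (c) too, because
$z\colon M_r\to M_{r+1}$ is a split injection, and it commutes with the
formation of $\Proj(S^A/(V))$.
\end{proof}

\section{The functor \texorpdfstring{$\uLY$}{of liftings} is representable}

We now write Definition~\ref{def:adm} in coordinates. Condition (a) says that
$V$ is an $A$-point of the Grassmannian $\mathbb G$ of subspaces of $S_r$ of
codimension $p(r)$.

Let $C$ be a set of terms of $R_r$ that gives a basis of $B_r$, and let $T$ be
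the set of all terms of $S_{r-1}$. Then $\{f_1,\dots,f_s\}\cup C\cup zT$ is a
basis of $S_r$. For every subset $N\subseteq T$ with $p(r-1)$ elements, let
$\mathbb G_N\subseteq\mathbb G$ be the standard affine chart on which $C\cup zN$
is a basis of the quotient. Take variables $a_{j\nu}$, $b_{\tau\nu}$, and set
\[
g_j:=\sum_{\nu\in N}a_{j\nu}\,\nu\quad(1\leq j\leq s),\qquad
e_\tau:=\sum_{\nu\in N}b_{\tau\nu}\,\nu\quad(\tau\in T\setminus N).
\]
Let $\Nf$ be the $K[a,b]$-linear endomorphism of $S_r\otimes_KK[a,b]$ that fixes
the elements of $C\cup zN$ and sends $f_j$ to $zg_j$ and $z\tau$ to $ze_\tau$.
We define $\mathfrak a_N\subseteq K[a,b]$ as the ideal generated by the
coefficients of the forms
\begin{equation}\label{eq:equations}
\Nf\bigl(x_i(\tau-e_\tau)\bigr)\qquad\text{and}\qquad
\Nf\bigl(\textstyle\sum_j\ell_jg_j\bigr),
\end{equation}
where $0\leq i<n$, $\tau\in T\setminus N$, and $(\ell_j)$ runs over a $K$-basis
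of the relations $\sum\ell_jf_j=0$ with $\ell_j\in R_1$. These coefficients have
degree at most two in $a,b$.

\begin{theorem}\label{th:all}
The functor $\uLY$ is represented by a closed subscheme $\LY$ of the open set
$\bigcup_N\mathbb G_N\subseteq\mathbb G$, with
\[
\LY\cap\mathbb G_N=\Spec\bigl(K[a,b]/\mathfrak a_N\bigr).
\]
Over this chart, the universal lifting is defined by the forms
\begin{equation}\label{eq:family}
f_j-zg_j\quad(1\leq j\leq s),\qquad z(\tau-e_\tau)\quad(\tau\in T\setminus N).
\end{equation}
The natural morphism $\LY\to\Hilb$ is a locally closed immersion.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bij}, $\uLY$ is the subfunctor of $\mathbb G$ defined
by (b) and (c). If $V$ is admissible over a field $k$, the kernel of
$S_r^k/V\to B_r^k$ is spanned by $zT$ and has dimension $p(r-1)$, so $V$ lies in
some $\mathbb G_N$. Hence $\uLY$ is a subfunctor of $\bigcup_N\mathbb G_N$.

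A point $V\in\mathbb G_N(A)$ has a unique basis obtained by subtracting
combinations of $C\cup zN$ from the $f_j$ and from the $z\tau$ with
$\tau\notin N$. The coefficients of these combinations are the coordinates of
$V$. Condition (b) holds if and only if all the coefficients of the terms of $C$
vanish, that is, if and only if the basis has the shape \eqref{eq:family}, with
$a_{j\nu},b_{\tau\nu}\in A$. In this case $V$ is the kernel of the corresponding
specialization of $\Nf$, and the elements of $R_1V$ are the forms
\[
\sum_j\ell_jf_j+z\Bigl(\sum_\tau\ell'_\tau(\tau-e_\tau)-\sum_j\ell_jg_j\Bigr),
\qquad \ell_j,\ell'_\tau\in R_1^A.
\]
Such a form is divisible by $z$ exactly when $\sum\ell_jf_j=0$. So (c) holds if
and only if the forms \eqref{eq:equations} vanish. Thus, on $\mathbb G_N$, our
subfunctor is the closed subscheme $\Spec(K[a,b]/\mathfrak a_N)$. These
subschemes agree on the overlaps, where they have the same functor of points.
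They form a closed subscheme of $\bigcup_N\mathbb G_N$, which represents $\uLY$
because (b) and (c) are local on $\Spec A$.

The functor $\uLY$ does not depend on $r$, so for the last assertion we may take
$r$ large enough for (F4). By Proposition~\ref{prop:bij}, the locally closed
immersion $\LY\to\mathbb G$ is then the composite of $\LY\to\Hilb$ and the
closed immersion $\Hilb\to\mathbb G$. The assertion follows.
\end{proof}

This proves Theorem A(ii). The construction is summarized in
Algorithm~\ref{alg}. Once $m$ is known, it requires only linear algebra over $K$
and the expansion of \eqref{eq:equations}.

\begin{algorithm}[!ht]
\caption{Equations for the scheme $\LY$.}\label{alg}
\begin{algorithmic}[1]
\REQUIRE the ideal $J$, the integer $m$ and the polynomial $p(t)$.
\ENSURE an affine open covering of $\LY$, whose transition maps are the
restrictions of those of $\mathbb G$.
\STATE $c:=p(m)-h(0)-\dots-h(m)$ and $r:=\max\{m,m+c\}$;
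\STATE compute $f_1,\dots,f_s$, the set $C$ and a basis of the linear relations
among the $f_j$;
\FOR{$N\subseteq T$ with $p(r-1)$ elements}
\STATE output the coefficients of \eqref{eq:equations} and the family
\eqref{eq:family};
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{example}
Let $J=(x_0)\subset K[x_0,x_1]$ and $p(t)=t+2$. Then $m=c=1$, $r=2$,
$f_1=x_0^2$, $f_2=x_0x_1$ and $C=\{x_1^2\}$. The only chart is given by
$N=T=\{x_0,x_1,z\}$. Write $g_1=a_0x_0+a_1x_1+a_2z$ and
$g_2=a_3x_0+a_4x_1+a_5z$. The relation $x_1f_1-x_0f_2=0$ gives
\[
\Nf(x_1g_1-x_0g_2)=a_1x_1^2+z\bigl((a_0-a_4)g_2-a_3g_1+a_2x_1-a_5x_0\bigr),
\]
so $\mathfrak a_N=(a_1,\ a_5+a_3a_4,\ a_2+(a_0-a_4)a_4)$. The parameter scheme
is $\mathbb A^3_K$, and the universal ideal is
$(x_0-a_4z)\cdot(x_0-(a_0-a_4)z,\ x_1-a_3z)$. It describes a line through $Y$
together with an isolated or embedded point outside $z=0$.
\end{example}

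\section{The functor \texorpdfstring{$\uLYe$}{of equidimensional liftings} is
representable}

If $Y$ is empty, the fibers of every lifting are finite and $\uLYe=\uLY$. So we
assume that $Y$ is equidimensional of dimension $d\geq0$. All associated primes
of $B$ then have dimension $d+1$. Hence $B$ is torsion-free over a Noether
normalization, and embeds in a free module over it. This survives every field
extension $k\supseteq K$, so every non-zero submodule of $B^k$ has Krull
dimension $d+1$.

Put $q:=p(r)$. For $W\in\uLY(A)$ with saturated ideal $I$, and $M=S^A/I$,
multiplication defines an $A$-linear map
\[
\Phi_W\colon M_r\longrightarrow\Hom_K\bigl(S_q,\ M_{r+q}/z^qM_r\bigr).
\]

\begin{lemma}\label{lem:equi}
Let $k\supseteq K$ be a field. A lifting $W\in\uLY(k)$ is equidimensional if and
only if $\Phi_W$ is injective.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bound}, $z$ is a non-zero divisor on $M$ and
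$(M/zM)_{\geq r}=B^k_{\geq r}$. So $M$ has Krull dimension $d+2$, and $W$ is
equidimensional if and only if every associated prime of $M$ has dimension
$d+2$.

Suppose that an associated prime $\mathfrak p$ has smaller dimension, and let
$P:=(0:_M\mathfrak p)\neq0$. Since $z$ is a non-zero divisor, $P\cap zM=zP$.
Thus $P/zP$ is a submodule of $M/zM$, of Krull dimension at most $d$. Its part
of degree $\geq r$ is a submodule of $B^k$, and so is zero. This means that
$P_{r+j}=z^jP_r$ for all $j\geq0$. It follows that $P_r\subseteq\ker\Phi_W$, and
that $P_r\neq0$, because $P$ is non-zero in large degrees.

Conversely, let $0\neq f\in\ker\Phi_W$ and $P:=S^kf\subseteq M$. Since $z$ is
injective on $P$ and $P_{r+q}\subseteq z^qM_r$, we have
\[
1=\dim_kP_r\leq\dim_kP_{r+1}\leq\dots\leq\dim_kP_{r+q}\leq q.
\]
Two consecutive dimensions coincide, so $P/zP$ vanishes in some degree $>r$.
Being generated in degree $r$, it has finite length. Hence $P$ has Krull
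dimension at most $1$, and $M$ has an associated prime of dimension smaller than
$d+2$.
\end{proof}

\begin{theorem}\label{th:equi}
If $Y$ is equidimensional, then $\uLYe$ is represented by an open subscheme of
$\LY$, hence by a locally closed subscheme of $\Hilb$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bij}, the modules $M_t$ with $t\geq r$ commute with base
change. By Lemma~\ref{lem:relations}, they are projective and
$z^q\colon M_r\to M_{r+q}$ is a split injection. So the maps $\Phi_W$ define a
morphism $\Phi$ of vector bundles on $\LY$, whose source has rank $q$. By
Lemma~\ref{lem:equi}, a lifting over $A$ has equidimensional fibers exactly when
the corresponding morphism $\Spec A\to\LY$ factors through the open subscheme
where some $q\times q$ minor of $\Phi$ does not vanish.
\end{proof}

This proves Theorem A(i).

\begin{remark}
The open subscheme of Theorem~\ref{th:equi} is explicit as well. Choose terms
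$C_t\subseteq R_t$ that give a basis of $B_t$. By \eqref{eq:seq}, the sets
$z^{r+q-t}C_t$ with $r<t\leq r+q$ together form a basis of $M_{r+q}/z^qM_r$. To
find the coordinates of a form over the chart $\mathbb G_N$, write its part free
of $z$ as a combination of $C_{r+q}$ plus a sum $\sum w_jf_j$, replace each
$f_j$ by $zg_j$, and repeat with the resulting cofactor of $z$, for $q$ steps in
all. Applied to the products of $C\cup zN$ with the terms of $S_q$, this gives
the matrix of $\Phi$.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Artin(1976)]{Artin}
Artin, M., 1976. Lectures on Deformations of Singularities. Tata Institute of
Fundamental Research, Bombay.

\bibitem[Bayer and Stillman(1987)]{BS}
Bayer, D., Stillman, M., 1987. A criterion for detecting $m$-regularity.
Invent. Math. 87, 1--11.

\bibitem[Bertone, Cioffi and Franco(2017)]{BCF}
Bertone, C., Cioffi, F., Franco, D., 2017. Functors of liftings of projective
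schemes. arXiv:1706.02618.

\bibitem[Bertone et~al.(2016)]{BCGR}
Bertone, C., Cioffi, F., Guida, M., Roggero, M., 2016. The scheme of liftings
and applications. J. Pure Appl. Algebra 220, 34--54. arXiv:1312.7700.

\bibitem[Eisenbud(2005)]{E}
Eisenbud, D., 2005. The Geometry of Syzygies. Graduate Texts in Mathematics 229.
Springer.

\bibitem[Eisenbud and Goto(1984)]{EG}
Eisenbud, D., Goto, S., 1984. Linear free resolutions and minimal multiplicity.
J. Algebra 88, 89--133.

\bibitem[Evain and Roggero(2016)]{ER}
Evain, L., Roggero, M., 2016. Quivers and equations a la Pl\"ucker for the
Hilbert scheme. arXiv:1612.03074.

\bibitem[Geramita et~al.(1986)]{GGR}
Geramita, A.V., Gregory, D., Roberts, L., 1986. Monomial ideals and points in
projective space. J. Pure Appl. Algebra 40, 33--62.

\bibitem[Gotzmann(1978)]{G78}
Gotzmann, G., 1978. Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom
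eines graduierten Ringes. Math. Z. 158, 61--70.

\bibitem[Gotzmann(2014)]{G14}
Gotzmann, G., 2014. Some geometric properties of Hilbert schemes of space
curves. arXiv:1406.5361.

\bibitem[Grothendieck(1961)]{Gro}
Grothendieck, A., 1961. Techniques de construction et th\'eor\`emes d'existence
en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert. S\'eminaire
Bourbaki, Exp. 221.

\bibitem[Haiman and Sturmfels(2004)]{HS}
Haiman, M., Sturmfels, B., 2004. Multigraded Hilbert schemes. J. Algebraic
Geom. 13, 725--769.

\bibitem[Hartshorne(1966)]{H66}
Hartshorne, R., 1966. Connectedness of the Hilbert scheme. Publ. Math. IH\'ES
29, 5--48.

\bibitem[Hartshorne(1977)]{H}
Hartshorne, R., 1977. Algebraic Geometry. Graduate Texts in Mathematics 52.
Springer.

\bibitem[Mumford(1966)]{Mum}
Mumford, D., 1966. Lectures on Curves on an Algebraic Surface. Annals of
Mathematics Studies 59. Princeton University Press.

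\bibitem[Nitsure(2005)]{Nit}
Nitsure, N., 2005. Construction of Hilbert and Quot schemes. In: Fundamental
Algebraic Geometry. Math. Surveys Monogr. 123. Amer. Math. Soc., 105--137.

\end{thebibliography}

\end{document}
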